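\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title[Dirichlet multiplicities: a short proof]{A Short Proof of the Prescription of Dirichlet Multiplicities on Smooth Star-Shaped Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Long and Zhang proved that, in dimension $N\ge3$, any finite list $1,m_1,\ldots,m_\ell$ occurs as the list of multiplicities of the lowest Dirichlet eigenvalues of a smooth strictly star-shaped domain. We give a short self-contained proof. The domain is a sublevel set of one explicit function, and the same function serves as the corrector that identifies its spectrum. No capacity estimate and no smoothing of the boundary is needed. The argument also prescribes the values of finitely many gaps $\lambda_j-\lambda_1$.
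\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

We denote by
\[
0<\lambda_1(\Omega)<\lambda_2(\Omega)\le\lambda_3(\Omega)\le\cdots
\]
the Dirichlet eigenvalues of a bounded domain $\Omega\subset\R^N$, each repeated according to its multiplicity.

When $N\ge3$, Colin de Verdi\`ere \cite{CdV} showed that every finite sequence $0<a_1\le\cdots\le a_m$ is the beginning of the nonzero \emph{Neumann} spectrum of some domain in $\R^N$. The Dirichlet spectrum is less flexible: the ratio $\lambda_2/\lambda_1$, for example, is largest for the ball \cite{AB}. In the plane the multiplicities are restricted too, since that of $\lambda_k$ is at most $2k-1$ \cite{N}. Hassannezhad, Kokarev and Polterovich \cite[Open Problem~3]{HKP} asked for a bound in terms of $k$ and $N$ in higher dimensions.

Chen, Long and Zhang \cite{CLZ} recently showed that there is no such bound. Following them, we write $\mathcal D_N$ for the class of smooth strictly star-shaped domains
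\begin{equation}\label{eq:star}
\Omega=\{r\theta:\ \theta\in\Sph,\ 0\le r<R(\theta)\},
\qquad 0<R\in C^\infty(\Sph).
\end{equation}
Their definition also requires $\overline\Omega$ to be diffeomorphic to the closed unit ball. This follows from \eqref{eq:star}: use the map $r\theta\mapsto\bigl(\delta r+(R(\theta)-\delta)\beta(r)\bigr)\theta$, where $0<\delta<\min R$ and $\beta$ is smooth and nondecreasing, with $\beta=0$ near $0$ and $\beta(1)=1$.

\begin{Theorem}[{\cite[Theorem~1.1]{CLZ}}]\label{thm:CLZ}
Let $N\ge3$. Given positive integers $m_1,\ldots,m_\ell$, put $s_0=1$ and $s_j=1+m_1+\cdots+m_j$. There are $\Omega\in\mathcal D_N$ and numbers
\[
\lambda_1(\Omega)<\mu_1<\cdots<\mu_\ell<\lambda_{s_\ell+1}(\Omega)
\]
such that $\lambda_k(\Omega)=\mu_j$ whenever $s_{j-1}<k\le s_j$. Thus $\mu_j$ has multiplicity exactly $m_j$.
\end{Theorem}

The purpose of this paper is to give a much shorter proof of Theorem~\ref{thm:CLZ}. The proof yields the following stronger statement, which says that Colin de Verdi\`ere's theorem holds for the Dirichlet problem up to an additive constant.

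\begin{theorem}\label{thm:main}
Let $N\ge3$, $m\ge1$ and $0<a_1\le\cdots\le a_m$. There is $\Omega\in\mathcal D_N$ such that
\[
\lambda_{j+1}(\Omega)-\lambda_1(\Omega)=a_j\quad(1\le j\le m),
\qquad
\lambda_{m+2}(\Omega)>\lambda_{m+1}(\Omega).
\]
\end{theorem}

We use no result of \cite{CLZ} or \cite{CdV}, and no homogenization theorem. The tools are the Poincar\'e, Sobolev and trace inequalities, Rellich's theorem, elementary spectral theory and Brouwer's fixed point theorem. The bound for convex domains in \cite{CLZ} is a separate result and is not discussed here.

Section~\ref{sec:ideas} compares our argument with the earlier one. Section~\ref{sec:potential} approximates graph Laplacians by Schr\"odinger operators, and Section~\ref{sec:domains} approximates Schr\"odinger operators by domains in $\mathcal D_N$. Both theorems are proved in Section~\ref{sec:finish}. Appendix~\ref{sec:app} contains two routine facts about compact operators.

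\medskip
\noindent\textbf{Notation.} We set $n=m+1$, $\mathbf 1=(1,\ldots,1)^T\in\R^n$ and $H=\mathbf 1^\perp$. The space $\Sym(H)$ of self-adjoint operators on $H$ is identified with the space of symmetric $n\times n$ matrices $M$ with $M\mathbf 1=0$. Vectors in $\R^n$ are called $x$ and points of $\R^N$ are called $z$. We work in a ball $\B=\{|z|<b\}$, and $\langle\cdot,\cdot\rangle$ is the inner product of the real space $L^2(\B)$. Operators carry the operator norm. For an open set $\Omega\subset\B$, the operator $G_\Omega$ on $L^2(\B)$ sends $h$ to the solution $u\in H_0^1(\Omega)$ of $-\Delta u=h$ in $\Omega$, extended by zero. It is compact, self-adjoint and nonnegative, and its nonzero eigenvalues are the numbers $1/\lambda_j(\Omega)$.

\section{The approach of Chen, Long and Zhang and ideas of our proof}\label{sec:ideas}

\subsection{The earlier construction}
The proof in \cite{CLZ} goes from a weighted complete graph to a density $\rho$ on a ball, then to the potential $V=\Delta\sqrt\rho/\sqrt\rho$, and then to a ball with thin radial cuts. A constant is added to $V$ so that the cuts widen outward, which keeps the domain star-shaped. Brouwer's theorem finally removes the errors. We keep this plan, and these ideas are theirs. The use of complete graphs, together with a stability argument in the edge weights, goes back to Colin de Verdi\`ere \cite{CdV,CdV88}. That many small holes act as a potential is classical \cite{RT,CM,DM}.

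The length of \cite{CLZ} lies in the two approximations. The first uses harmonic functions on tubes, estimates for projected trial functions, and a further limit to smooth the density. The second uses a partition of the sphere into cells, cuts calibrated by capacity, trace and flux estimates for a corrector, and a further limit to smooth the boundary. We replace both approximations.

\subsection{Our construction in three steps}\

\smallskip
\noindent\textbf{Step 1: From a graph to a potential.}
We use a density that is smooth from the start, of size $1$ on the rooms, $\eps^2$ on the passages and $\eps^3$ elsewhere. With these scales the mass outside the rooms is controlled by the Sobolev inequality alone. The passages are unit cubes, so their energy is explicit. We compare resolvents directly, without estimating any eigenfunction.

\smallskip
\noindent\textbf{Step 2: From a potential to a domain.}
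This is the main simplification. One usually chooses the holes and then builds a corrector that vanishes on them. We choose the corrector first,
\[
w(r\theta)=1-r^2W(r\theta)\,g(\theta)-(r/b)^k,
\]
and let the domain be $\{w>0\}$. Here $W$ is the shifted potential, and $g>0$ is a smooth function of small mean with $\Delta_{\Sph}g=1$ except where $g$ is very large. The domain is smooth and strictly star-shaped because $\partial_rw<0$. On it, $w\approx1$ and $-\Delta w\approx W$ in a weak sense, and one integration by parts identifies the limit operator.

\smallskip
\noindent\textbf{Step 3: Exact eigenvalues.}
A single continuous map assigns to a resolvent a matrix whose eigenvalues are the spectral gaps. We apply it to both approximations and use Brouwer's theorem.

\section{From weighted graph Laplacians to Schr\"odinger operators}\label{sec:potential}

For $M\in\Sym(H)$ and $i<j$, put $c_{ij}=-M_{ij}$. Since $M\mathbf 1=0$,
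\begin{equation}\label{eq:graph}
x\cdot Mx=\sum_{i<j}c_{ij}(x_i-x_j)^2\qquad(x\in\R^n).
\end{equation}
If all $c_{ij}$ are positive, $M$ is the Laplacian of a weighted complete graph and is positive definite on $H$. The following fact is well known; compare \cite{CdV,Soules}.

\begin{lemma}\label{lem:graph}
Given $0<a_1\le\cdots\le a_m$, there is $A\in\Sym(H)$ with eigenvalues $a_1,\ldots,a_m$ on $H$ and with all off-diagonal entries negative.
\end{lemma}

\begin{proof}
For $1\le j\le n$, let $E_j$ be the orthogonal projection of $\R^n$ onto $H_j=\{x\in H:x_i=0\text{ for }i<j\}$. Its off-diagonal entries are $0$ or $-1/(n-j+1)$, and those of $E_1$ all equal $-1/n$. Put $a_0=0$ and $A=\sum_{j=1}^m(a_j-a_{j-1})E_j$. The off-diagonal entries of $A$ are at most $-a_1/n$, and $A$ acts as $a_j$ on the line $H_j\cap H_{j+1}^\perp$.
\end{proof}

Fix this $A$, and fix $\eta>0$ so small that all $c_{ij}$ are positive on
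\[
K=\{M\in\Sym(H):\|M-A\|\le\eta\}.
\]

\subsection{Rooms, passages and the density}
We use two layers of crossed bars, as in the classical example of arbitrarily many mutually adjacent solids. Let $I_i=(2i,2i+1)$ for $1\le i\le n$, let $I_*=(2,2n+1)$, and let $Q=(0,1)^{N-3}$; this last factor is omitted when $N=3$. The $i$-th room consists of an upper bar, a lower bar and a post joining them:
\[
R_i=\Bigl[\bigl(I_i\times I_*\times(1,2)\bigr)\cup\bigl(I_*\times I_i\times(-1,0)\bigr)\cup\bigl(I_i\times I_i\times(-1,2)\bigr)\Bigr]\times Q.
\]
Each room is a connected union of three open boxes, so the Poincar\'e inequality holds on it. All rooms have the same volume $v$. For $i<j$, the passage
\[
P_{ij}=I_i\times I_j\times(0,1)\times Q
\]
is a unit cube. Its top face $\{z_3=1\}$ lies on the upper bar of $R_i$, and its bottom face $\{z_3=0\}$ lies on the lower bar of $R_j$. The rooms and passages are pairwise disjoint. Choose the radius $b$ so that $\B$ contains their closures. Put $D=\bigcup_iR_i$, and define an isometry
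\[
J:\R^n\to L^2(\B),\qquad Jx=v^{-1/2}\sum_ix_i1_{R_i}.
\]

Let $0<\eps<1$. For $X=D$ and $X=P_{ij}$, choose $\chi_X\in C_c^\infty(\B)$ with $1_X\le\chi_X\le1$ and $\int(\chi_X-1_X)\le\eps^N$. For $M\in K$, set
\[
\rho=v^{-1}\chi_D+\eps^2\sum_{i<j}c_{ij}\chi_{P_{ij}}+\eps^3,
\qquad
V_{\eps,M}=\frac{\Delta\sqrt\rho}{\sqrt\rho}.
\]
The potential is smooth in $(M,z)\in K\times\overline\B$. Let $L_{\eps,M}=-\Delta+V_{\eps,M}$ on $\B$, with Dirichlet conditions. Multiplication by $\sqrt\rho$ is a bijection of $H_0^1(\B)$, and integration by parts gives
\begin{equation}\label{eq:ground}
\int_\B\bigl(|\nabla u|^2+V_{\eps,M}u^2\bigr)=\int_\B\rho|\nabla f|^2,
\qquad u=\sqrt\rho\,f\in H_0^1(\B).
\end{equation}
In particular $L_{\eps,M}\ge0$.

\begin{proposition}\label{prop:potential}
The operators
\[
S_{\eps,M}=(\eps^{-2}L_{\eps,M}+1)^{-1},\qquad S_{0,M}=J(M+1)^{-1}J^*
\]
satisfy $\sup_{M\in K}\|S_{\eps,M}-S_{0,M}\|\le C\sqrt\eps$.
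\end{proposition}

In this section, constants are independent of $\eps$ and $M$.

\subsection{Comparison of the quadratic forms}
For $f\in H_0^1(\B)$ and $x\in\R^n$, write
\[
q(f)=\int_\B\rho\bigl(\eps^{-2}|\nabla f|^2+f^2\bigr),
\qquad q_0(x)=x\cdot Mx+|x|^2,
\]
and let $\bar f\in\R^n$ be the vector of the averages of $f$ over the rooms.

\begin{lemma}\label{lem:forms}
Every $f\in H_0^1(\B)$ satisfies
\begin{equation}\label{eq:forms}
\|\sqrt\rho\,f-J\bar f\|_{L^2}^2\le C\eps\,q(f),
\qquad q_0(\bar f)\le(1+C\eps)\,q(f).
\end{equation}
Conversely, every $x\in\R^n$ equals $\bar f$ for some $f\in H_0^1(\B)$ with $q(f)\le(1+C\eps)\,q_0(x)$.
\end{lemma}

\begin{proof}
Let $\rho_0=v^{-1}1_D$ and $\rho_1=\rho_0+\eps^2\sum_{i<j}c_{ij}1_{P_{ij}}$. By the choice of the cutoffs, and since $N\ge3$,
\begin{equation}\label{eq:rho}
\rho\ge\rho_1+\eps^3,\qquad
\|\rho-\rho_1\|_{L^1(\B)}\le C\eps^3,\qquad
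\|\rho-\rho_0\|_{L^{N/2}(\B)}\le C\eps^2.
\end{equation}

Suppose that $q(f)=1$. Then $\int_D|\nabla f|^2\le v\eps^2$ and $\int_\B|\nabla f|^2\le\eps^{-1}$. The Poincar\'e inequality gives
\begin{equation}\label{eq:room}
\|f-\bar f_i\|_{H^1(R_i)}\le C\eps,
\end{equation}
so $\|\sqrt{\rho_0}f-J\bar f\|_{L^2}\le C\eps$. By the H\"older and Sobolev inequalities,
\[
\|(\sqrt\rho-\sqrt{\rho_0})f\|_{L^2}^2\le\int_\B(\rho-\rho_0)f^2
\le C\eps^2\int_\B|\nabla f|^2\le C\eps.
\]
This proves the first inequality in \eqref{eq:forms}. Next, $|\bar f|^2\le\int\rho_0f^2\le1$. By \eqref{eq:room} and the trace inequality on the bars, the averages of $f$ over the top and bottom faces of $P_{ij}$ are $\bar f_i+O(\eps)$ and $\bar f_j+O(\eps)$. Therefore
\[
\int_{P_{ij}}|\nabla f|^2\ge\Bigl(\int_{P_{ij}}\partial_3f\Bigr)^2\ge(\bar f_i-\bar f_j)^2-C\eps.
\]
Using \eqref{eq:graph}, we obtain the second inequality:
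\[
1=q(f)\ge\sum_{i<j}c_{ij}\int_{P_{ij}}|\nabla f|^2+\int_\B\rho_0f^2\ge q_0(\bar f)-C\eps.
\]

For the converse, let $|x|=1$. Choose a $2$-Lipschitz function $\alpha:\R\to[-1,1]$ equal to $x_i$ on each $I_i$, and let $\zeta(t)=\min\{1,\max\{t,0\}\}$. Let $f$ be the product of
\[
\zeta(z_3)\,\alpha(z_1)+\bigl(1-\zeta(z_3)\bigr)\,\alpha(z_2)
\]
and a fixed function in $C_c^\infty(\B)$ equal to $1$ on all rooms and passages. Then $f=x_i$ on $R_i$, $f=z_3x_i+(1-z_3)x_j$ on $P_{ij}$, and $|f|+|\nabla f|\le C$. Hence $\bar f=x$, and \eqref{eq:rho} gives $q(f)=q_0(x)+O(\eps)$. Since $q_0(x)\ge1$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:potential}]
By \eqref{eq:ground}, the quadratic form of $\eps^{-2}L_{\eps,M}+1$ takes the value $q(f)$ at $\sqrt\rho f$. Let $\|h\|_{L^2}=1$. The variational formula for the inverse of a positive operator and Lemma~\ref{lem:forms} give
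\begin{align*}
\langle S_{\eps,M}h,h\rangle^{1/2}
&=\sup_{q(f)\le1}\langle h,\sqrt\rho f\rangle
=\sup_{q(f)\le1}\langle h,J\bar f\rangle+O(\sqrt\eps)\\
&=\sup_{q_0(x)\le1}\langle h,Jx\rangle+O(\sqrt\eps)
=\langle S_{0,M}h,h\rangle^{1/2}+O(\sqrt\eps),
\end{align*}
uniformly in $h$. Both operators are self-adjoint and have norm at most $1$. Squaring and taking the supremum over $h$ proves the proposition.
\end{proof}

\section{Approximation by sublevel sets}\label{sec:domains}

\begin{theorem}\label{thm:domains}
Let $N\ge3$, and let $M\mapsto W_M$ be continuous from $K$ to $C^\infty(\overline\B)$, with
\begin{equation}\label{eq:W}
W_M\ge1,\qquad 2W_M+z\cdot\nabla W_M\ge0\qquad\text{on }\overline\B.
\end{equation}
Put $T_M=(-\Delta+W_M)^{-1}$, with Dirichlet conditions on $\partial\B$. There are domains $\Omega_{k,M}\subset\B$ in $\mathcal D_N$ such that $M\mapsto G_{\Omega_{k,M}}$ is norm-continuous for each $k\ge1$, and
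\begin{equation}\label{eq:conv}
\sup_{M\in K}\|G_{\Omega_{k,M}}-T_M\|\longrightarrow0\qquad(k\to\infty).
\end{equation}
\end{theorem}

\subsection{An auxiliary function on the sphere}
Let $\sigma$ be the uniform probability measure on $\Sph$.

\begin{lemma}\label{lem:g}
For every $k\ge1$ there is $g_k\in C^\infty(\Sph)$ such that
\[
g_k>0,\qquad\int g_k\,d\sigma\le\frac1k,\qquad
\Delta_{\Sph}g_k=1\quad\text{on }\{g_k<k\}.
\]
\end{lemma}

\begin{proof}
Consider the Green function $\Gamma(\theta,\omega)=\gamma(\operatorname{dist}(\theta,\omega))\ge0$ of the sphere, where
\[
\gamma(t)=\int_t^\pi(\sin s)^{2-N}\int_s^\pi(\sin y)^{N-2}\,dy\,ds.
\]
The function $\gamma$ extends smoothly and evenly about $t=\pi$, and $(\gamma'\sin^{N-2})'=\sin^{N-2}$. Thus $\Gamma(\cdot,\omega)$ is smooth away from $\omega$ and has Laplacian $1$ there. As $t\downarrow0$, $\gamma(t)$ is comparable to $\log(1/t)$ if $N=3$ and to $t^{3-N}$ if $N>3$. So $\Gamma$ tends to $+\infty$ at the diagonal, and its integral in either variable is a finite constant $\kappa$.

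Choose $\Lambda$ so large that $\int\min\{\Gamma(\theta,\omega),\Lambda\}\,d\sigma(\omega)$, which does not depend on $\theta$, exceeds $\kappa-1/k$. The truncated kernel is continuous on $\Sph\times\Sph$, so its Riemann sums in $\omega$ converge uniformly in $\theta$. Hence there are finitely many points $\omega_j$ and weights $t_j>0$, with $\sum_jt_j=1$, such that
\[
g:=\sum_jt_j\Gamma(\cdot,\omega_j)-\kappa+\frac1k>0\qquad\text{on }\Sph.
\]
This function has mean $1/k$, tends to $+\infty$ at each $\omega_j$, and has Laplacian $1$ elsewhere. Take a smooth nondecreasing $\Theta$ with $\Theta(t)\le t$ for all $t$, $\Theta(t)=t$ for $t\le k$, and $\Theta$ constant for $t\ge k+1$. Then $g_k=\Theta\circ g$ is constant near each $\omega_j$, hence smooth. Moreover $0<g_k\le g$, and $g_k=g$ on the open set $\{g_k<k\}$.
\end{proof}

\subsection{The domains and the limit equation}
Extend $g_k$ to $\R^N\setminus\{0\}$ by $g_k(r\theta)=g_k(\theta)$, so that $\Delta g_k=|z|^{-2}$ on $\{g_k<k\}$. Define
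\begin{equation}\label{eq:domain}
\begin{aligned}
w_{k,M}(z)&=1-|z|^2W_M(z)\,g_k(z)-(|z|/b)^k,\\
\Omega_{k,M}&=\{0\}\cup\{z\in\B\setminus\{0\}:w_{k,M}(z)>0\}.
\end{aligned}
\end{equation}
The function $r\mapsto w_{k,M}(r\theta)$ tends to $1$ as $r\downarrow0$ and is negative at $r=b$. By \eqref{eq:W}, its derivative is negative on $(0,b]$. It therefore has a unique zero $R_{k,M}(\theta)\in(0,b)$. By the implicit function theorem, this zero is smooth in $\theta$ and continuous in $(M,\theta)$. Thus $\Omega_{k,M}\in\mathcal D_N$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:domains}]
\emph{Convergence.} The set $K$ is compact, and $T_M$ is norm-continuous in $M$ by the resolvent identity. So \eqref{eq:conv} follows if we show that $G_{\Omega_{k,M_k}}\to T_M$ whenever $M_k\to M$. Write $\Omega_k$, $w_k$, $W_k$ for the objects with parameter $M_k$. Let $h_k\rightharpoonup h$ in $L^2(\B)$, and suppose that $u_k=G_{\Omega_k}h_k\rightharpoonup u$ in $H_0^1(\B)$ along a subsequence. By Lemma~\ref{lem:norm}, it suffices to prove that $u=T_Mh$. We use oscillating test functions, as in \cite{CM}.

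Fix $f\in C_c^\infty(\B\setminus\{0\})$, and choose $\delta>0$ with $|z|\ge\delta$ on $\supp f$. On $F_k=\Omega_k\cap\supp f$, the inequalities $w_k>0$ and $W_k\ge1$ force $g_k<\delta^{-2}$. Hence, for $k>\delta^{-2}$,
\begin{equation}\label{eq:small}
\Delta g_k=|z|^{-2}\ \text{ on }F_k,
\qquad
\int_{F_k}g_k^2\le\delta^{-2}\int_\B g_k\le\frac{|\B|}{\delta^2k}.
\end{equation}
The functions $\psi_k=|z|^2W_kf$ are bounded in $C^2$, and
\[
\Delta(g_k\psi_k)=\psi_k\Delta g_k+2\operatorname{div}(g_k\nabla\psi_k)-g_k\Delta\psi_k.
\]
By \eqref{eq:small}, the first term on the right equals $W_kf$ in $\Omega_k$.

The smooth function $w_kf=f-g_k\psi_k-(|z|/b)^kf$ vanishes on $\partial\Omega_k$, so it is an admissible test function in the equation for $u_k$. Since $u_k$ and $\nabla u_k$ vanish almost everywhere outside $\Omega_k$, integration by parts gives
\begin{equation}\label{eq:key}
\begin{aligned}
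\int_\B h_kw_k^+f
={}&\int_\B\bigl(\nabla u_k\cdot\nabla f+W_ku_kf\bigr)\\
&-\int_{F_k}g_k\bigl(2\nabla u_k\cdot\nabla\psi_k+u_k\Delta\psi_k\bigr)
-\int_\B\nabla u_k\cdot\nabla\bigl((|z|/b)^kf\bigr),
\end{aligned}
\end{equation}
where $w_k^+=\max\{w_k,0\}$. The second integral on the right tends to zero by \eqref{eq:small} and the Cauchy--Schwarz inequality. So does the third, because $(|z|/b)^kf\to0$ in $C^1$. On the left, $0\le1-w_k^+\le\min\{1,\,Cg_k+(|z|/b)^k\}$, so $w_k^+\to1$ in $L^2(\B)$. In the limit, \eqref{eq:key} becomes
\[
\int_\B hf=\int_\B\bigl(\nabla u\cdot\nabla f+W_Muf\bigr).
\]
As $C_c^\infty(\B\setminus\{0\})$ is dense in $H_0^1(\B)$, we conclude that $u=T_Mh$.

\emph{Continuity.} Fix $k$, let $M_j\to M$, and write $\Omega=\Omega_{k,M}$. Let $h_j\rightharpoonup h$, and let $u$ be a weak limit point of $G_{\Omega_{k,M_j}}h_j$ in $H_0^1(\B)$. Since $R_{k,M_j}\to R_{k,M}$ uniformly, $u$ vanishes almost everywhere outside the smooth domain $\Omega$, so $u\in H_0^1(\Omega)$. For the same reason, each $f\in C_c^\infty(\Omega)$ is supported in $\Omega_{k,M_j}$ for large $j$, so $-\Delta u=h$ in $\Omega$. Thus $u=G_\Omega h$, and Lemma~\ref{lem:norm} gives $G_{\Omega_{k,M_j}}\to G_\Omega$ in norm.
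\end{proof}

\section{Exact gap matrices and prescribed multiplicities}\label{sec:finish}

\subsection{The gap matrix}
Let $\mathcal K$ be the set of compact nonnegative self-adjoint operators on $L^2(\B)$. For $T\in\mathcal K$, let $\nu_1\ge\nu_2\ge\cdots\ge0$ be its eigenvalues, as given by the min--max principle. If $\nu_1>\nu_2$ and $\nu_{m+1}>\nu_{m+2}$, let $\Pi_T$ be the spectral projection, of rank $m$, for $\nu_2,\ldots,\nu_{m+1}$. Put $J_H=J|_H$. We denote by $\mathcal O$ the set of $T\in\mathcal K$ for which these two strict inequalities hold and $J_H^*\Pi_TJ_H$ is invertible. For $T\in\mathcal O$, define
\[
U_T=\Pi_TJ_H(J_H^*\Pi_TJ_H)^{-1/2},
\qquad
\Phi(T)=(U_T^*TU_T)^{-1}-\nu_1^{-1}\in\Sym(H).
\]
The map $U_T$ is the usual transported frame, also used in \cite{CLZ}. It is an isometry from $H$ onto the range of $\Pi_T$. Hence $\Phi(T)$ has the eigenvalues $\nu_{j+1}^{-1}-\nu_1^{-1}$, $1\le j\le m$. In particular, if $G_\Omega\in\mathcal O$, then
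\begin{equation}\label{eq:gaps}
\begin{gathered}
\Phi(G_\Omega)\text{ has the eigenvalues }\lambda_{j+1}(\Omega)-\lambda_1(\Omega),\quad1\le j\le m,\\
\text{and}\quad\lambda_{m+2}(\Omega)>\lambda_{m+1}(\Omega).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:Phi}, $\mathcal O$ is open in $\mathcal K$ and $\Phi$ is continuous.

\subsection{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Take $A$, $\eta$ and $K$ as in Section~\ref{sec:potential}. Each $M\in K$ annihilates $\mathbf 1$ and is positive definite on $H$. So $S_{0,M}$ has the simple top eigenvalue $1$, its next $m$ eigenvalues are positive with spectral subspace $JH$, and the others vanish. Thus $S_{0,M}\in\mathcal O$, its frame is $J_H$, and $\Phi(S_{0,M})=M$. By Proposition~\ref{prop:potential} and Lemma~\ref{lem:Phi}, we can fix $\eps$ such that
\begin{equation}\label{eq:first}
S_{\eps,M}\in\mathcal O,\qquad\|\Phi(S_{\eps,M})-M\|\le\eta/2\qquad(M\in K).
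\end{equation}

Choose a constant $C_*>0$ so large that $W_M=V_{\eps,M}+C_*$ satisfies \eqref{eq:W} for all $M\in K$. The operators $T_M=(L_{\eps,M}+C_*)^{-1}$ and $S_{\eps,M}=(\eps^{-2}L_{\eps,M}+1)^{-1}$ have the same eigenspaces in the same order, and additive constants cancel in the definition of $\Phi$. Therefore $T_M\in\mathcal O$ and $\Phi(T_M)=\eps^2\Phi(S_{\eps,M})$. By Theorem~\ref{thm:domains}, Lemma~\ref{lem:Phi} and \eqref{eq:first}, we can fix $k$ such that $G_{\Omega_{k,M}}\in\mathcal O$ for all $M\in K$ and the continuous map
\[
\Psi(M)=\eps^{-2}\Phi(G_{\Omega_{k,M}})
\]
satisfies $\|\Psi(M)-M\|\le\eta$ on $K$.

The map $M\mapsto A+M-\Psi(M)$ then sends the closed ball $K$ into itself. By Brouwer's theorem it has a fixed point $M_*$, and $\Psi(M_*)=A$. By \eqref{eq:gaps}, the domain $\Omega_{k,M_*}$ satisfies $\lambda_{j+1}-\lambda_1=\eps^2a_j$ for $1\le j\le m$, and $\lambda_{m+2}>\lambda_{m+1}$. The dilated domain $\Omega=\eps\,\Omega_{k,M_*}\in\mathcal D_N$ has the required spectrum.
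\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:CLZ}]
Apply Theorem~\ref{thm:main} with $m=s_\ell-1$ to the sequence in which each integer $j\in\{1,\ldots,\ell\}$ appears $m_j$ times, and put $\mu_j=\lambda_1(\Omega)+j$.
\end{proof}

\appendix

\section{Norm convergence and continuity of the gap matrix}\label{sec:app}

\begin{lemma}\label{lem:norm}
Let $\Omega_k\subset\B$ be open sets, and let $T$ be a compact operator on $L^2(\B)$. Suppose that, whenever $h_k\rightharpoonup h$ in $L^2(\B)$, every weak limit point of $G_{\Omega_k}h_k$ in $H_0^1(\B)$ equals $Th$. Then $\|G_{\Omega_k}-T\|\to0$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are unit vectors $h_k\rightharpoonup h$ with $\|(G_{\Omega_k}-T)h_k\|_{L^2}\ge c>0$. Put $h_k=h$ for the remaining indices. The functions $u_k=G_{\Omega_k}h_k$ satisfy $\int|\nabla u_k|^2=\langle h_k,u_k\rangle$, so they are bounded in $H_0^1(\B)$. By the hypothesis and Rellich's theorem, $u_k\to Th$ in $L^2(\B)$. Since $T$ is compact, also $Th_k\to Th$. This is a contradiction.
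\end{proof}

\begin{lemma}\label{lem:Phi}
The set $\mathcal O$ is open in $\mathcal K$, and $\Phi$ is continuous on it. Moreover, let $M\mapsto Y_M$ be continuous from $K$ to $\mathcal O$, and let $Y_{k,M}\in\mathcal K$ converge in norm to $Y_M$, uniformly in $M$. Then $Y_{k,M}\in\mathcal O$ for all $M$ once $k$ is large, and $\Phi(Y_{k,M})\to\Phi(Y_M)$ uniformly in $M$.
\end{lemma}

\begin{proof}
By the min--max principle, each $\nu_j$ is a $1$-Lipschitz function of $T$. Given $T_0\in\mathcal O$, choose a circle that encloses $\nu_2(T_0),\ldots,\nu_{m+1}(T_0)$ and leaves the rest of the spectrum strictly outside. The same circle works for all $T$ near $T_0$, and the Riesz formula $\Pi_T=\frac1{2\pi i}\oint(\xi-T)^{-1}d\xi$ (see \cite[Section~III.6.4]{Kato}) shows that $\Pi_T$ is norm-continuous there. Hence $J_H^*\Pi_TJ_H$ remains positive definite near $T_0$, and $U_T$ and $\Phi(T)$ are continuous. The last assertion follows because $\{Y_M:M\in K\}$ is a compact subset of $\mathcal O$.
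\end{proof}

\end{document}
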